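\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Strebel differentials for arbitrary dimers and stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bocklandt related the stable matrix factorizations of a consistent dimer on a torus, for a nondegenerate stability condition, to the horizontal trajectories of a Strebel differential on the mirror surface. We construct such a differential for every real stability condition and every dimer on a torus with a two-dimensional matching polygon. Its leaf space contains the spider graph of the tropical curve, and equals it exactly when the dimer is consistent. For degenerate stability conditions the trajectories come from canonical semistable representations, and we determine what happens if polystable ones are used instead.

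The hypothesis on the genus cannot be removed. In genus at least two, every dimer whose arrows all lie in perfect matchings has a generic stability condition for which two stable bands intersect.
\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry for a punctured surface compares curves on the surface with matrix factorizations \cite{AAEKO,PS}. Dimer models make this comparison explicit \cite{Bo1}: the same combinatorial data define a punctured surface, called the mirror, and a Jacobi algebra with a central element. A stability condition in the sense of King \cite{King} selects a family of representations of this algebra. These give closed curves on the mirror, called bands, which one expects to be the fibres of an SYZ fibration over a tropical curve.

Bocklandt made this precise in \cite{Bo2}. For a consistent dimer on a torus and a generic stability condition, he showed that the bands are the horizontal trajectories of a Jenkins--Strebel differential whose leaf space is the tropical curve \cite[Theorem 8.13]{Bo2}. He also outlined an extension to nondegenerate stability conditions \cite[Remark 8.14]{Bo2}. His proof rests on the tilting bundle of Ishii and Ueda \cite{IU2}, which requires consistency and genericity. Tropical limits of dimers have since been studied through spectral curves by George \cite{George}, again for consistent (minimal) graphs. Without consistency it is known that the generic moduli spaces are still smooth when all arrows lie in perfect matchings \cite{IU1}, and that one can delete edges to obtain a consistent dimer with the same matching polygon \cite{BIU}. These results do not say how the bands lie on the mirror.

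In this paper we remove the hypotheses of consistency and nondegeneracy (Theorem \ref{main}). For any real stability condition, each one-dimensional torus orbit in the moduli space has a canonical semistable representative, which is the one used in \cite{Bo2} in the nondegenerate case. We prove that the bands of these representatives are pairwise disjoint. They cut out a copy of the tubular surface of the tropical curve inside the mirror, and this copy is the whole mirror exactly when the dimer is consistent.

Two further results show that this statement cannot be extended in the obvious ways. First, one cannot take polystable representatives: for a consistent dimer and any degenerate stability condition their bands cross. We classify the differentials for which they all lie in horizontal leaves, singular leaves included (Theorem \ref{poly}). Second, the statement fails in every genus at least two, for every dimer whose arrows all lie in perfect matchings (Theorem \ref{genus}).

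The proofs use no derived categories. The difference of two optimal matchings is a flow, stability forbids this flow to have contractible closed orbits, and on a torus an index count then forbids saddles. The count is the discrete Poincar\'e--Hopf argument used by Gortler, Gotsman and Thurston \cite{GGT} for Tutte embeddings. Our canonical matchings are the top elements of lattices of the kind studied by Propp \cite{Propp}.

Section \ref{secdimers} recalls dimers, tropical curves and bands, and section \ref{secflows} contains the index count. The main theorem is proved in section \ref{secmoduli}. Polystable representations are treated in section \ref{secpoly} and higher genus in section \ref{secgenus}. We end with two examples in section \ref{secexamples}.

\section{Dimers and bands}\label{secdimers}

\subsection{The dimer and its mirror}
A \emph{dimer} $Q$ is a quiver embedded in a closed connected oriented surface $\Sigma$, such that the complementary regions are discs bounded by oriented cycles of length at least three. We work with the dual graph $\Gamma$. It has a black node for each anticlockwise face, a white node for each clockwise face, and an edge for each arrow $a$, also denoted by $a$. When we walk along $a$ from black to white, the head $h(a)$ is on our left and the tail $t(a)$ on our right.

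The \emph{mirror surface} $S$ is obtained by reversing the cyclic orders at the white nodes and thickening $\Gamma$. Its boundary components are viewed as punctures, and the arrows become arcs between the punctures. For a subgraph $K$ we write $S(K)\subset S$ for its thickening. The boundary curves of $S(K)$ are the \emph{zigzag paths} of $K$. If $\Sigma$ is a torus, then $\chi(S)=-\#Q_0$.

A \emph{cycle} is a simple closed oriented path in a graph. An \emph{attachment} to a cycle $C$ is a half-edge at a node of $C$ that is not part of $C$. It lies to the left or to the right of $C$. The side in $S$ agrees with the side in $\Sigma$ at black nodes and is opposite to it at white nodes.

Each nontrivial free homotopy class in $S$ contains a unique reduced closed walk in $\Gamma$. Two such walks \emph{cross} if their geometric intersection number in $S$ is nonzero, or equivalently if two of their lifts to the universal cover of $S$ have linked ends. Thus a walk crosses a cycle $C$ exactly when it arrives through an attachment, follows $C$ for zero or more edges, and leaves through an attachment on the other side in $S$.

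\subsection{Flows and matchings}
Orient all edges from black to white, so that $1$-chains on $\Gamma$ are functions on $Q_1$. A \emph{flow} is a real $1$-chain $\xi$ with sum zero at each node. It has a class $[\xi]\in H_1(\Sigma,\R)$. We write $G(\xi)$ for the support of $\xi$, with each edge directed so that $\xi$ is positive on it. A flow is a positive combination of directed cycles of $G(\xi)$, so the components of $G(\xi)$ are strongly connected.

A \emph{fractional matching} is a nonnegative chain with sum one at each node. The integral ones are the perfect matchings, which we also view as sets of edges. By Birkhoff's theorem every fractional matching is a convex combination of perfect matchings. Fix a perfect matching $P_*$ and put $n(x)=[x-P_*]$. On a torus, the convex hull of the points $n(P)$ is the \emph{matching polygon} $\MP$.

A dimer on a torus is \emph{consistent} if and only if it is properly ordered in the sense of Gulotta \cite{Gul}; see \cite[section 4]{IU3}. This means the following: no zigzag path is null-homologous or intersects itself in the universal cover, two zigzag paths with the same class share no node, and the zigzag paths through any node are cyclically ordered as their classes are. The criterion allows bivalent nodes, and we also apply it to subgraphs. For a consistent dimer each corner of $\MP$ carries exactly one perfect matching, and $\#Q_0=2\Area(\MP)$. These facts follow from \cite[Theorems 3.2 and 3.3]{Bo2} and Pick's formula.

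\subsection{Weights and the tropical curve}
A weight function $W:Q_1\to\R$ defines the stability condition
\[
\theta(v)=\sum_{h(a)=v}W_a-\sum_{t(a)=v}W_a ,
\]
and every $\theta:Q_0\to\R$ with sum zero arises in this way. Extend $W$ linearly to chains. For $p\in H^1(\Sigma,\R)$, a fractional matching $x$ and a flow $\xi$, put
\[
W_p(x)=W(x)+\langle p,n(x)\rangle,\qquad W_p(\xi)=W(\xi)+\langle p,[\xi]\rangle,\qquad f_W(p)=\min_P W_p(P).
\]
A matching is \emph{optimal at $p$} if it attains this minimum. Let $Z_p\subset\Gamma$ be the union of the perfect matchings that are optimal at $p$, and let $\Delta_p$ be the convex hull of their classes.

\begin{lemma}\label{weight}
If a flow $\xi$ is nonnegative outside $Z_p$, then $W_p(\xi)\ge0$. Equality holds if and only if $\xi$ is supported in $Z_p$, and then $[\xi]$ is parallel to $\Delta_p$.
\end{lemma}
\begin{proof}
Let $x$ be the average of the optimal perfect matchings. Its support is $Z_p$, so $x+\epsilon\xi$ is a fractional matching for small $\epsilon>0$. This gives the inequality. If $\xi$ is supported in $Z_p$, apply it to $\pm\xi$. If $W_p(\xi)=0$, then $x+\epsilon\xi$ is a convex combination of optimal perfect matchings, so it is supported in $Z_p$ and its class lies in $\Delta_p$.
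\end{proof}

On a torus, the corner locus of $f_W$ is a tropical curve, dual to the subdivision of $\MP$ into the cells $\Delta_p$. The cell $\Delta_p$ is a point, a segment or a polygon according as $p$ lies in a complementary \emph{region}, lies inside a \emph{tropical edge}, or is a \emph{tropical node}. We call $W$ \emph{nondegenerate} if each region has only one optimal perfect matching.

The \emph{spider graph} $\Lambda(f_W)$ is obtained by replacing each tropical edge by $k$ copies, where $k$ is the lattice length of the dual segment. The unbounded edges are called legs, and the bounded ones are weighted by their affine length. The node $p$ is given a genus, namely the number of interior lattice points of $\Delta_p$.

\subsection{Representations}
The Jacobi algebra is the path algebra of $Q$ modulo the relations $r_a^+=r_a^-$, where $r_a^\pm a$ are the two faces containing $a$. Going once around a face defines a central element $\ell$, and each arrow gives a matrix factorization $M_a$ of $\ell$ with maps $a$ and $r_a^+$.

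Let $Z$ be a union of perfect matchings. Sending the arrows in $Z$ to $0$ and the others to $1$ defines a representation $\rho_Z$ with dimension vector $(1,\dots,1)$ that kills $\ell$. The two-periodic complex $\Hom(M_a,\rho_Z)$ has cohomology exactly when $a$ is a non-isolated edge of $Z$. The \emph{bands} of $\rho_Z$ are the boundary curves of a neighbourhood of these edges in $\Sigma$, read as closed walks in $\Gamma$ and hence as curves on $S$. They are reduced, because a node of valency one in $Z$ lies on an isolated edge.

For a consistent dimer on a torus, \cite[Theorem 8.9]{Bo2} identifies the matrix factorization of $\rho_Z$ with a sum of band objects on these curves. The curves are defined for every dimer, and our statements concern the curves. We make no claim about the singularity category of an inconsistent dimer.

For a function $\phi$ on vertices put $\partial\phi(a)=\phi(h(a))-\phi(t(a))$. For a set of vertices $V$, the flow $\partial V:=\partial 1_V$ runs around $V$ with $V$ on its left, and $W(\partial V)=\theta(V):=\sum_{v\in V}\theta(v)$. The set $V$ is a subrepresentation of $\rho_Z$ if and only if all arrows leaving $V$ lie in $Z$, that is, $\partial V\geq0$ outside $Z$. By Lemma \ref{weight}, $\rho_Z$ is therefore $\theta$-semistable whenever $Z\subset Z_p$. Moreover $\rho_{Z_p}$ is polystable, since its subrepresentations with $\theta(V)=0$ are direct summands.

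\section{Intermezzo: flows on a torus}\label{secflows}

From now until the end of section \ref{secpoly}, $\Sigma$ is a torus $T$. A tilde denotes the preimage in the universal cover of $T$.

Let $G=G(\xi)$. An angle between consecutive edges of $G$ at a node is a \emph{passage} if one edge is incoming and the other outgoing, and a \emph{switch} otherwise. The \emph{faces} of $G$ are the surfaces obtained by cutting $T$ along $G$.

\begin{lemma}\label{index}
Suppose that $\xi\ne0$ and that $\tilde G$ has no directed cycle. Then every node of $G$ has exactly two passages, and every face is a disc with two switches or an annulus without switches.
\end{lemma}
\begin{proof}
Let $\pi(c)$ count the passages at a node $c$ and $s(F)$ the switches of a face $F$. There are twice as many angles as edges, so
\[
0=\chi(T)=\sum_c\Bigl(1-\frac{\pi(c)}2\Bigr)+\sum_F\Bigl(\chi(F)-\frac{s(F)}2\Bigr).
\]
We have $\pi(c)\ge2$ because $\xi$ is a flow. The number $s(F)$ is even. It is nonzero for a disc, since otherwise the boundary would lift to a closed directed walk. Hence no term is positive, and all terms vanish.
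\end{proof}

\section{Moduli spaces}\label{secmoduli}

We fix $W$ and assume that $\MP$ is two-dimensional. This ensures that every tropical edge ends in at least one tropical node.

\subsection{The B-model: upper representations}
Let $Z\subset Z_p$ be a union of perfect matchings. A \emph{$Z$-cycle} is a cycle in $\tilde\Gamma$ that passes from white to black only along edges of $\tilde Z$. Its \emph{weight} is the value of $W$ on its projection, which is null-homologous. By Lemma \ref{weight} the weight is nonnegative, and it is zero if and only if the cycle lies in $\tilde Z_p$.

\begin{definition}
We call $Z$ \emph{upper} if no anticlockwise $Z$-cycle has weight zero.
\end{definition}

Equivalently, every nonempty finite subrepresentation $V$ of the lifted representation $\tilde\rho_Z$ has $\theta(V)>0$. Indeed, an anticlockwise $Z$-cycle encloses such a $V$ and has weight $\theta(V)$. Conversely $\partial V$ is a sum of $Z$-cycles, and one of them is anticlockwise because their winding numbers add up to $1_V$. Any union of perfect matchings contained in an upper set is upper.

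\begin{lemma}\label{neutral}
Let $Z\subset Z_p$ and $Z'\subset Z_q$ be unions of perfect matchings. Call a $Z$-cycle \emph{neutral} if its reverse is a $Z'$-cycle.
\begin{enumerate}
\item Neutral cycles have weight zero and lie in $\tilde Z_p$. If $Z$ and $Z'$ are both upper, there are none.
\item If $x$ and $y$ are fractional matchings supported in $Z$ and $Z'$, then every directed cycle of $\tilde G(y-x)$ is neutral.
\end{enumerate}
\end{lemma}
\begin{proof}
A neutral cycle and its reverse both have nonnegative weight, and one of them is anticlockwise. This gives (1). In $G(y-x)$ an edge runs from white to black only if $x>0$ on it, and from black to white only if $y>0$ on it. This gives (2).
\end{proof}

\begin{lemma}\label{regions}
Every region $R$ has exactly one optimal perfect matching $P_R$ that is upper.
\end{lemma}
\begin{proof}
Uniqueness follows from Lemma \ref{neutral}: the difference of two optimal matchings is supported in $Z_p$ for $p\in R$, and by Lemma \ref{weight} all cycles in $Z_p$ are null-homologous, so they lift to cycles in $\tilde\Gamma$.

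For the same reason each component of $\tilde Z_p$ maps isomorphically to a component of $Z_p$. Fill in the bounded complementary regions of each component of $\tilde Z_p$. The resulting compact sets form a locally finite family, and any two are nested or disjoint. The maximal ones cannot cover the plane, because it is connected. So there is a vertex $v_0\in Q_0$ none of whose lifts is enclosed by a cycle of $\tilde Z_p$.

Fix an optimal $P'$. For each optimal $P$ write $P-P'=\partial\phi_P$ with $\phi_P(v_0)=0$, and choose $P$ to maximize $\sum_v\phi_P(v)$. An anticlockwise $P$-cycle of weight zero would lie in $\tilde Z_p$ and project to a cycle $z$ that alternates with respect to $P$. Then $P+z$ would be an optimal perfect matching with a larger sum.
\end{proof}

\begin{lemma}\label{edges}
Let a tropical edge $e$ separate the regions $R$ and $R'$, and write $n(P_{R'})-n(P_R)=ku$ with $u$ primitive and $k>0$. Then $P_{R'}-P_R$ is a sum of $k$ disjoint cycles of class $u$. They can be numbered $C_1,\dots,C_k$ in such a way that, with $P^j=P_R+C_1+\dots+C_j$, all the sets $Z^j=P^{j-1}\cup P^j$ are upper.
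\end{lemma}
\begin{proof}
Take $p$ inside $e$. The difference $P_{R'}-P_R$ is a sum of disjoint cycles in $Z_p$. None is contractible, by Lemma \ref{neutral}. Adding any one of them to $P_R$ gives a matching that is optimal at $p$, with class in $\Delta_p$. A noncontractible simple curve on $T$ has a primitive class, so each cycle has class $u$ and there are $k$ of them.

They cut $T$ into $k$ annuli. At least one annulus $A$ contains no path of $Z_p$ from one boundary to the other. Otherwise such paths, joined along the cycles, would give a closed walk in $Z_p$ with class not parallel to $u$. (A similar argument occurs in \cite[section 4]{BIU}.) Number the cycles in the order in which we meet them when we start in $A$ and move to the left of $u$.

Suppose that $z$ is an anticlockwise $Z^j$-cycle of weight zero, enclosing the set of vertices $V$. As $z$ lies in $\tilde Z_p$, it cannot traverse a lift of $A$. So the lifts of the cycles that it meets belong to one block $L_1,\dots,L_k$ between two consecutive lifts of $A$, listed from right to left. Let $V'$ and $V''$ be the parts of $V$ to the right and to the left of $L_j$.

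An arrow leaving $V'$ is of one of two kinds. It may cross $L_j$ from right to left, and then it lies in $\tilde P_{R'}$. Or it is an edge of $z$ to the right of $L_j$ that lies in $\tilde Z^j$. Since $Z^j$ agrees with $P_{R'}$ on $C_1,\dots,C_{j-1}$ and away from the cycles, such an arrow also lies in $\tilde P_{R'}$. Hence $V'$ is a subrepresentation of $\tilde\rho_{P_{R'}}$. In the same way $V''$ is a subrepresentation of $\tilde\rho_{P_R}$. Both matchings are upper, so $\theta(V)=\theta(V')+\theta(V'')>0$, a contradiction.
\end{proof}

We put $\rho_e=\rho_{P_R\cup P_{R'}}$. Its bands are the cycles $C_j$, each taken in both directions. We call these the \emph{bands of $e$}, and from now on \emph{a band} means a band of some tropical edge, unless another representation is named.

\begin{remark}
For nondegenerate $W$, the $\rho_e$ are the representations used in \cite[Lemma 8.11]{Bo2}. For any integral $W$ and $p$ inside $e$, the representations $\rho_e$ and $\rho_{Z_p}$ define the same point of the moduli space. Indeed, the degree of a monomial semi-invariant on perfect matchings is a multiple of some $W_q$ plus a constant. If it vanishes on $P_R$ and $P_{R'}$, then we may take $q$ in the closure of $e$, so it vanishes on all matchings optimal at $p$.
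\end{remark}

\begin{lemma}\label{distinct}
Different tropical edges have no band in common.
\end{lemma}
\begin{proof}
Let $C$ be a band of $e$ and of $e'$, and take $p$ inside $e$ and $q$ inside $e'$. Since $W_p(C)=W_q(C)=0$, we have $\langle p-q,[C]\rangle=0$. Choose $P$ optimal at $p$ and $P'$ optimal at $q$ that alternate along $C$ in the same way. The flow $P'-P$ avoids the nodes of $C$, so its class is a multiple of $[C]$. Therefore
\[
0\le W_p(P'-P)=W_q(P'-P)\le0 .
\]
Thus $P'$ and its flip along $C$ are optimal at both points. The segments $\Delta_p$ and $\Delta_q$ share two points, so $e=e'$.
\end{proof}

\subsection{The A-model: crossings}
The next proposition is the main step. Its case (b) will be used in section \ref{secpoly}.

\begin{proposition}\label{nocross}
Let $C$ be a band of $e$, let $p$ lie inside $e$, and let $Z'\subset Z_q$ be a union of perfect matchings, for any $q$. Suppose that
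\begin{itemize}
\item[(a)] $Z'$ is upper, or
\item[(b)] $C$ is a connected component of $Z_p$.
\end{itemize}
Then no reduced closed walk in $Z'$ crosses $C$. In particular no two bands cross.
\end{proposition}
\begin{proof}
In case (a) let $Z$ be the upper set $Z^j$ of Lemma \ref{edges} for which $C=C_j$. In case (b) let $Z=Z_p$. In both cases $C$ is a component of $Z$, and by Lemma \ref{neutral}
\begin{equation}\label{star}
\text{no neutral cycle meets a lift of $C$.}
\end{equation}
In this proof we only consider attachments that belong to $Z'$.

Suppose that there is a crossing. Then some path $\sigma$ along $C$, with all its edges in $Z'$, has attachments at its two ends that lie on opposite sides in $S$. Take $\sigma$ as short as possible. Either $\sigma$ is a single node, or it has two distinct ends, no attachments at interior nodes, and attachments on only one side at each end.

\emph{Choice of a flow.} Let $y$ be a fractional matching with support $Z'$. For each $t\in(0,1)$ there are fractional matchings $x$ supported in $Z$ whose values along $C$ alternate between $t$ and $1-t$. If $\sigma$ is a node, the values of $y$ on the two edges of $C$ at $\sigma$ have sum less than one, and we choose $t$ so that $x>y$ on both. Otherwise the values of $y$ along $\sigma$ lie in $(0,1)$ and consecutive ones have sum one, and we choose $t$ so that $x=y$ on $\sigma$. For this $t$, take $x$ with $\sum_a|y(a)-x(a)|$ minimal, and put $\xi=y-x$ and $G=G(\xi)$.

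The graph $\tilde G$ has no directed cycle. Such a cycle would be neutral, so we would be in case (b), and the cycle would lie in $\tilde Z$ and avoid the lifts of $C$. Adding a small multiple of its projection to $x$ would bring $x$ closer to $y$. Hence Lemma \ref{index} applies.

On attachments we have $x=0$ and so $\xi>0$. If $\sigma$ is a node, then $\xi<0$ on the two edges of $C$ there, and there are attachments on both sides. This gives at least four passages, which is impossible.

\emph{The face containing $\sigma$.} So $\sigma$ has two ends, and its interior lies in a face $F$ of $G$. At either end let $s$ be the edge of $\sigma$ and $b$ the other edge of $C$. As $\xi(s)=0$ and $\xi$ has sum zero, $\xi(b)<0$. The angle of $G$ containing $s$ is bounded by $b$ and an attachment $b'$, so it is a passage. At a black node the flow enters along $b$ and leaves along $b'$, and at a white node it does the opposite.

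The face $F$ lies to the left of the flow at this passage exactly when (outgoing edge, $s$, incoming edge) is in anticlockwise order in $T$. For both colours this says that $(s,b,b')$ is in anticlockwise order in $S$. The attachments at the two ends lie on opposite sides in $S$, so this cyclic order is the same at both ends. Hence $F$ lies on the same side of the flow at both ends of $\sigma$.

We now find a contractible closed walk that follows at least one edge of $G$, always in its direction, and otherwise only uses $\sigma$.
\begin{itemize}
\item If $F$ is a disc, its boundary consists of two directed paths, with $F$ to the left of one and to the right of the other. Both ends of $\sigma$ lie on the same path. We close up the part between them with $\sigma$.
\item If $F$ is an annulus and both ends lie on the same boundary circle, then $\sigma$ is homotopic to a path along that circle. This path is directed one way or the other, and we close it up with $\sigma$.
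\item If $\sigma$ joins the two boundary circles of an annulus $F$, we take the boundary of the disc obtained by cutting $F$ along $\sigma$. It follows the flow on both circles, because $F$ lies on the same side of both.
\end{itemize}
Lift this walk to $\tilde\Gamma$. It contains a cycle made of directed edges of $\tilde G$ and edges of lifts of $\sigma$. Since $\sigma\subset Z\cap Z'$, this cycle is neutral. Since $\tilde G$ has no directed cycle, it meets a lift of $C$. This contradicts \eqref{star}.

The last assertion follows from case (a) and Lemma \ref{edges}.
\end{proof}

\subsection{The singular fibres}
Let $p$ be a tropical node and let $K_p\subset Z_p$ be the union of the bands of the tropical edges that end at $p$. Its edges are those that lie in some but not all of the matchings $P_R$, where $R$ runs over the regions around $p$.

\begin{lemma}\label{side}
Let $C$ be any band contained in $Z_p$. Then $C$ can be oriented so that all its attachments in $K_p$ lie to its left in $S$. If $C$ belongs to a tropical edge ending at $p$, this holds for the orientation in which $[C]$ runs anticlockwise along the boundary of $\Delta_p$.
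\end{lemma}
\begin{proof}
Let $C$ be a band of $e$ and take $q$ inside $e$. Put $u=[C]$. Since $W_p(C)=W_q(C)=0$, the nonzero covector $q-p$ vanishes on $u$. Orient $C$ so that $q-p$ is positive on the vectors pointing to the left of $u$. By Lemma \ref{edges} there is an upper set $Z=P\cup(P+C)$, with $P$ optimal at $q$.

Let $P'=P_R$ for a region $R$ around $p$. Then
\[
\langle q-p,\,n(P')-n(P)\rangle=W_q(P'-P)-W_p(P'-P)\ge0 .
\]
This shows that the orientation is the stated one when $e$ ends at $p$. If equality holds, then $P'$ is optimal at $q$. In that case $R$ borders $e$, so $P'$ alternates along $C$ and contains no attachments. We may therefore assume that the inequality is strict.

Put $\xi=P'-(P+\frac12C)$ and $G=G(\xi)$. The class $[\xi]$ points strictly to the left of $u$, the graph $G$ contains $C$, and $\tilde G$ has no directed cycle by Lemma \ref{neutral}. Components of $G$ that are disjoint from $C$ only carry multiples of $u$. So the component containing $C$ has a directed cycle whose class points strictly to the left of $u$.

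Suppose that $a\in P'$ is attached at a node $c$ on the right of $C$ in $S$. Let $b_-$ and $b_+$ be the edges of $C$ before and after $c$. If $c$ is black, then $a$ is on the right in $T$, and $b_-$ followed by $a$ is a directed path in $G$. If $c$ is white, then $a$ is on the left in $T$, and $a$ followed by $b_-$ is a directed path. In both cases $b_+$ lies to the left of this path in $T$.

By strong connectivity the path extends to a closed directed walk whose class points strictly to the left of $u$. This walk lifts to a periodic directed path $L$ in $\tilde G$, which is simple and therefore divides the plane in two. Follow the lift of $C$ forward from the chosen passage of $L$ through $c$. It starts along $b_+$ on the left of $L$, and its far end lies on the right of $L$. So it returns to $L$. Up to its first return it bounds, together with a piece of $L$, a disc on the left of $L$.

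The anticlockwise boundary of this disc is a $Z$-cycle, because it follows $L$ in its direction and $C\subset Z$. Its reverse is a $Z_p$-cycle, because $P'\cup C\subset Z_p$. So it has weight zero, although $Z$ is upper. This contradiction proves the lemma, as each edge of $K_p$ lies in some $P'$.
\end{proof}

\begin{proposition}\label{pieces}
The surface $S(K_p)$ is connected, and its boundary curves are the bands of the tropical edges ending at $p$. Its Euler characteristic is $-2\Area(\Delta_p)$, and its genus is the number of interior lattice points of $\Delta_p$. The graph $K_p\subset T$ is a consistent dimer graph whose matching polygon is a translate of $\Delta_p$.
\end{proposition}
\begin{proof}
Going anticlockwise around $\Delta_p$, Lemma \ref{edges} gives matchings $P_0,\dots,P_N=P_0$, one on each boundary lattice point. The differences $D_i=P_i-P_{i-1}$ are the bands at $p$. Cycles with nonparallel classes meet, so $K_p$ is connected. It carries all of $H_1(T,\R)$, so its complement in $T$ consists of discs.

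By Lemma \ref{side} each $D_i$ is a boundary curve of $S(K_p)$, with the surface on its left. Since $\sum D_i=0$, every edge of $K_p$ is traversed in both directions. Hence there are no other boundary curves, and each angle of $K_p$ is used by exactly one $D_i$.

At a black node $D_i$ enters along $P_{i-1}$, leaves along $P_i$, and has all other edges on its left in $T$. At a white node it enters along $P_i$, leaves along $P_{i-1}$, and has all other edges on its right in $T$. In both cases the edge of $P_i$ is the anticlockwise successor of the edge of $P_{i-1}$. So, as $i$ increases, the edge of $P_i$ at any node of $K_p$ turns exactly once anticlockwise around that node. The $D_i$ are simple and not null-homologous, and those with the same class are disjoint. Thus $K_p$ is properly ordered. Its perfect matchings extend, by the edges common to all $P_i$, to matchings optimal at $p$, and these include the $P_i$. This identifies its matching polygon.

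For three perfect matchings and a node $c$, let $\epsilon_c(P,P',P'')$ be $1$ or $-1$ if their edges at $c$ are distinct and in anticlockwise or clockwise order in $T$, and $0$ otherwise. The cycles of $P'-P$ and $P''-P$ meet along common paths, whose ends are the nodes with $\epsilon_c\neq0$. Each such path contributes half the sum of its two signs to the intersection number, so
\[
2\det\bigl([P'-P],[P''-P]\bigr)=\sum_c\epsilon_c(P,P',P'').
\]
Sum this over the triples $(P_0,P_{i-1},P_i)$. The left side becomes $4\Area(\Delta_p)$. A node of valency $d$ in $K_p$ contributes $d-2$ to the right side, which therefore equals $-2\chi(K_p)$. As there are $N$ boundary curves, Pick's formula gives the genus.
\end{proof}

For $W=0$ the graph $K_0$ is a consistent subdimer with polygon $\MP$. The existence of such a subdimer is the theorem of Beil, Ishii and Ueda \cite{BIU}.

\subsection{The mirror dimer and the spider graph}
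A Jenkins--Strebel differential \cite{Strebel} is a quadratic differential whose regular horizontal trajectories are closed. Its leaf space is a spider graph, with an edge for each cylinder and a node for each component of the critical graph. We use the following result \cite[Theorem 8.2]{Bo2}. Take disjoint, noncontractible, pairwise nonhomotopic simple closed curves on $S$, including the \emph{peripheral} curves around the punctures. Prescribe positive widths for the nonperipheral curves and for the arrows. Then there is a complex structure with a Jenkins--Strebel differential, unique up to isotopy, that has these curves as its horizontal cylinders and the arrows as its vertical strips, with the given widths. It is built by putting the curves in minimal position with respect to the arrows and gluing one rectangle for each intersection point. The peripheral cylinders have infinite width.

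\begin{theorem}\label{main}
Let $Q$ be any dimer on a torus with a two-dimensional matching polygon. Let $W:Q_1\to\R$ be any weight function and let $B:Q_1\to\R_{>0}$. Choose a positive width for each nonperipheral band of an unbounded tropical edge. Up to isotopy there is a unique Jenkins--Strebel differential $\Phi$ on $S$ such that
\begin{enumerate}
\item the vertical strips are the arrows $a$, with widths $B_a$;
\item the horizontal cylinders are given by the peripheral curves and the bands of the $\theta$-semistable representations $\rho_e$. The bands of a bounded tropical edge have its affine length as their width, and the other nonperipheral bands have the chosen widths.
\end{enumerate}
This differential has the following properties.
\begin{enumerate}
\item[(3)] Its leaf space contains $\Lambda(f_W)$, with the nonperipheral legs cut off at the chosen lengths. The component of the critical graph at a tropical node $p$ is the consistent dimer graph $K_p$.
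\item[(4)] The leaf space equals $\Lambda(f_W)$ if and only if $Q$ is consistent. In that case the bands of the legs are the peripheral curves, so no widths have to be chosen.
\end{enumerate}
\end{theorem}
\begin{proof}
Give $S$ a complete hyperbolic metric with funnel ends and replace all curves by geodesics. The bands are simple, because they are cycles in $\Gamma$. They are distinct by Lemma \ref{distinct} and disjoint by Proposition \ref{nocross}. Existence and uniqueness now follow from the result quoted above.

Cut the convex core of $S$ along the bands and call the components \emph{pieces}. They have negative Euler characteristic. By Proposition \ref{pieces}, $S(K_p)$ is isotopic to a union of pieces. A band inside $S(K_p)$ is homotopic to a closed walk in $K_p$, and is therefore contained in $K_p$. By Lemma \ref{side} it is then a boundary curve of $S(K_p)$. So $S(K_p)$ is a single piece.

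The cycles of $K_p$ span $H_1(T,\R)$ and $W_p$ vanishes on them, so $K_p$ determines $p$. Different tropical nodes thus give different pieces. Proposition \ref{pieces} shows that their genera and adjacencies are those of $\Lambda(f_W)$. The arrows cut $S(K_p)$ into polygons, one for each node of $K_p$, so the rectangle construction gives $K_p$ as the critical graph in this piece. This proves (3).

The pieces $S(K_p)$ have total Euler characteristic $-2\Area(\MP)$, while $\chi(S)=-\#Q_0$. So there are no other pieces if and only if $\#Q_0=2\Area(\MP)$. In that case the boundary of the convex core consists of the bands of the legs, since these are the bands with a piece on one side only. The equality holds for consistent dimers. Conversely, if it holds, apply Proposition \ref{pieces} with $W=0$. The connected subgraph $K_0$ then has the same Euler characteristic as $\Gamma$. Since $\Gamma$ has no nodes of valency one, $K_0=\Gamma$, and $Q$ is consistent.
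\end{proof}

\section{Polystable representations}\label{secpoly}

The bands of the polystable representations $\rho_{Z_q}$ will be called \emph{polystable bands}. They need not be simple or disjoint. We call a band of $e$ \emph{thin} if it is a connected component of $Z_p$ for $p$ inside $e$. A thin band is also a polystable band.

We need one operation on graphs. A connected graph is \emph{matching covered} if each of its edges lies in a perfect matching. Let $K$ be a matching covered bipartite graph with $\chi(K)<0$. A bivalent node of $K$ has two distinct neighbours, and we can contract both of its edges. The result is again bipartite and matching covered, and has the same thickenings in $\Sigma$ and in $S$. Its perfect matchings correspond to those of $K$, and so do pairs of matchings that differ by a single cycle. By repeating this we can \emph{reduce} $K$ to a graph whose valencies are all at least three.

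\begin{lemma}\label{fill}
Let $K$ be a component of $Z_q$ with $\chi(K)<0$. Then the bands of $\rho_{Z_q}$ along $K$ have crossings, with each other or with themselves. Moreover they cross every closed geodesic that meets the interior of the geodesic representative of $S(K)$.
\end{lemma}
\begin{proof}
Reduce $K$. The two bands that run along an edge separate at both of its ends. They do not change sides in $T$, and exactly one end is white, so they cross in $S$.

Lift the bands to the universal cover of $K$. Two lifts through consecutive angles at a node share an edge, so they cross. Hence the union of the corresponding geodesics in the hyperbolic plane is connected. It is invariant under $\pi_1(K)$, so its closure contains the limit set of this group. A geodesic that meets the interior of the convex hull of the limit set has limit points on both sides. It therefore crosses one of the lifts.
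\end{proof}

\begin{theorem}\label{poly}
Let $Q$ and $W$ be as in Theorem \ref{main}.
\begin{enumerate}
\item A band is thin if and only if it crosses no polystable band.
\item Let $Q$ be consistent. A Jenkins--Strebel differential on $S$ has every polystable band homotopic into a single horizontal leaf, regular or singular, if and only if all its cylinders are thin bands.
\item Let $Q$ be consistent and $W$ degenerate. Then for some $p$ inside a tropical edge the bands of $\rho_{Z_p}$ have crossings. In particular they are not the regular trajectories of any quadratic differential.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) A thin band crosses no polystable band, by case (b) of Proposition \ref{nocross}. Suppose that a band $C$ of $e$ is not thin, and take $p$ inside $e$. Then $Z_p$ has an attachment on some side of $C$ in $T$. Let $y$ be a fractional matching with support $Z_p$, and let $P$ be an optimal matching that alternates along $C$. The class of $y-P$ is parallel to $[C]$, so this flow has zero flux through a curve running beside $C$ on that side. The flux is the sum of $y$ over the attachments at black nodes minus its sum over those at white nodes. So both colours occur, and two consecutive attachments on this side are at nodes of different colours. The band of $\rho_{Z_p}$ that arrives through one of them and leaves through the other crosses $C$.

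(2) A curve is homotopic into a leaf if and only if it crosses no cylinder. By (1) it suffices to show that a simple closed geodesic $\delta$ that crosses no polystable band is a band. If it is not a band, then by Theorem \ref{main}(4) it meets the interior of some piece $S(K_p)$. Lemma \ref{fill}, applied to the component of $Z_p$ containing $K_p$, gives a contradiction.

(3) Write $Z_R$ for $Z_p$ with $p$ in the region $R$. As $W$ is degenerate, some $Z_R$ contains a cycle $z$, and $z$ is null-homologous. For a region dual to a corner of $\MP$ the set $Z_R$ is a single matching. Hence there are adjacent regions with $z\subset Z_R$ and $z\not\subset Z_{R'}$. Take $p$ inside the tropical edge between them, so that $z\subset Z_p$. If $z$ were a component of $Z_p$, we could flip $P_{R'}$ along $z$ without changing its class or weight, and $z$ would lie in $Z_{R'}$. So the component of $Z_p$ containing $z$ has negative Euler characteristic, and Lemma \ref{fill} applies.
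\end{proof}

\section{Higher genus}\label{secgenus}

In this section $\Sigma$ has genus at least two and every arrow lies in a perfect matching, so $\Gamma$ is matching covered. A subgraph is \emph{conformal} if the nodes outside it can be perfectly matched among themselves. We use Little's theorem that any two edges of a matching covered graph lie on a common conformal cycle \cite{Little}, \cite[section 5.4]{LP}. We also use the following standard criterion \cite[chapter 4]{LP}. Direct the edges of a connected bipartite graph from black to white and contract the edges of a perfect matching. Then the graph is matching covered if and only if the resulting directed graph is strongly connected.

If $K$ is a conformal matching covered subgraph of $H$, let $H/K$ be obtained by identifying the black nodes of $K$, identifying its white nodes, and replacing its edges by one edge $o_K$. By the criterion, $H/K$ is matching covered if $H$ is.

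\begin{lemma}\label{ears}
There is a conformal matching covered subgraph $K\subset\Gamma$ such that $H_1(K,\R)$ has dimension three and injects into $H_1(\Sigma,\R)$.
\end{lemma}
\begin{proof}
We start with a single edge and raise the dimension by one at a time. Suppose that $K$ has been found with dimension at most two. There is a surjection from $H_1(\Gamma/K,\R)$ to the nonzero space $H_1(\Sigma,\R)/H_1(K,\R)$. It suffices to find a conformal cycle through $o_K$ with nonzero image. Such a cycle gives a path from a black node to a white node of $K$, and by the criterion adding this path to $K$ gives the next subgraph.

Fix a perfect matching of $\Gamma/K$ containing $o_K$. By strong connectivity its alternating cycles span the homology, so one of them, say $D$, has nonzero image. If $D$ contains $o_K$ we are done. Otherwise $D$ is disjoint from $o_K$. Apply Little's theorem to the edges $o_K$ and $o_D$ of $(\Gamma/K)/D$. This gives a path through $o_K$ from a black node to a white node of $D$. We can close it up with either arc of $D$. Both resulting cycles are conformal, because the unused arc has an even number of interior nodes. Their classes differ by that of $D$, so one of them has nonzero image.
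\end{proof}

\begin{theorem}\label{genus}
Let $Q$ be a dimer on a surface of genus at least two in which every arrow lies in a perfect matching. Then there are a generic integral stability condition $\theta$ and two $\theta$-stable representations, each of the form $\rho_{P\cup P'}$ with $P'-P$ a single cycle, whose bands cross. Hence no quadratic differential on $S$ has the $\theta$-stable bands as its regular horizontal trajectories.
\end{theorem}
\begin{proof}
Take $K$ as in Lemma \ref{ears}, and a perfect matching $M$ of the nodes outside $K$. Let $W$ be $0$ on $K\cup M$ and $1$ elsewhere. Every $\rho_Z$ with $Z\subset K\cup M$ is stable. Indeed, for a proper nonzero subrepresentation $V$, the number $\theta(V)$ counts the arrows outside $K\cup M$ that enter $V$. If there were none, $\partial V$ would be a nonzero null-homologous flow on $K$. Stability is an open condition, so we can perturb and rescale $\theta$ to make it generic and integral.

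It remains to find two conformal cycles of $K$ that cross. After reduction, $K$ has all valencies at least three and two more edges than nodes. So it has two or four nodes.

If there are two nodes, they are joined by four edges. Number these cyclically at one node. Then the cycles $\{1,3\}$ and $\{2,4\}$ cross there.

If there are four nodes, $K$ is trivalent. It is a square with two opposite single edges $s,s'$ and two double edges $\{a,a'\}$ and $\{b,b'\}$. All four cycles of length four are conformal. Consider the two pairs
\[
\{s,a,s',b\},\ \{s,a',s',b'\}\qquad\text{and}\qquad\{s,a,s',b'\},\ \{s,a',s',b\}.
\]
They differ by exchanging the strands at one end of $s$, so one of these pairs crosses along $s$.
\end{proof}

\section{Two examples}\label{secexamples}

\subsection{A degenerate stability condition}
Let $Q$ have vertices $1,2,3,4$ and arrows $a_i,b_i:i\to i+1$, with indices modulo four. Listing arrows in the order traversed, the anticlockwise faces are $a_1a_2b_3b_4$ and $b_1b_2a_3a_4$, and the clockwise faces are $a_1b_2b_3a_4$ and $b_1a_2a_3b_4$. This dimer is consistent, and its mirror is a torus with four punctures. The matching polygon has corners $(\pm1,0)$ and $(0,\pm1)$. They carry the matchings $\{a_1,a_3\}$, $\{b_1,b_3\}$, $\{a_2,a_4\}$ and $\{b_2,b_4\}$, while the four matchings $\{a_i,b_i\}$ lie at the origin.

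Let $W$ be $1$ on $a_1,b_1,a_2,b_2$ and $0$ elsewhere. Then $\theta=(-2,0,2,0)$ and $f_W=\min(0,1\pm X,1\pm Y)$. Both $\{a_3,b_3\}$ and $\{a_4,b_4\}$ are optimal on the central square, so $W$ is degenerate. For the second of these, vertex $4$ is a subrepresentation with $\theta=0$, so the upper matching is the first. The bands of the four bounded edges are
\[
\{a_1,b_3\},\qquad\{b_1,a_3\},\qquad\{a_2,a_3,b_3,a_4\},\qquad\{b_2,a_3,b_3,b_4\}.
\]
They have width two and cut the mirror into four pairs of pants. None of them is thin. For instance, over the first edge $Z_p=\{a_1,a_3,b_3,a_4,b_4\}$, and the three bands of $\rho_{Z_p}$ cross pairwise.

\subsection{An inconsistent dimer}
Let $\Gamma$ have two nodes joined by four edges, in the anticlockwise order $(x,y,z,z')$ at the black node and $(x,y,z',z)$ at the white node. This is the dimer of $\mathbb{C}^3$ with one edge doubled. Its matching polygon is an elementary triangle, but its mirror is a torus with two punctures.

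If $W_z<W_{z'}$, the bands are $\{x,y\}$, $\{y,z\}$ and $\{z,x\}$, and they bound a pair of pants. Only the first is peripheral. The other two are joined by a second pair of pants that contains the remaining puncture. So the leaf space has two nodes joined by two edges, with one leg at each node. The tropical curve is the tripod around the first node.

\end{document}
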